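# Adaptive Inference under Shape Restrictions in Nonparametric Instrumental Variables Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much monotonicity or convexity reveals about a structural function at a point in a nonparametric instrumental variables model, and we construct a confidence interval that extracts this information. The interval is valid in finite samples without conditions on identification, ill-posedness, or smoothness beyond the shape restriction. When the unknown first stage is mildly ill-posed, its length is within a constant factor of the shortest that any valid interval can have at the true distribution. This holds at every convex function, and at every monotone function at which some polynomial rate is possible. The key step shows that a bounded number of local moments carry all the relevant information, at the largest bandwidth for which their Hankel matrix is statistically singular. We also obtain a formula for the optimal length and simultaneous intervals, and we show that adaptation is impossible for arbitrary first stages.

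## 1 Introduction

Economic theory seldom says how smooth a structural function is, but it often says that the function is monotone or convex. Such knowledge should be most useful when a regressor is endogenous, because the nonparametric instrumental variables (NPIV) model
$$E_P[Y-\theta(X)\mid Z]=0 \tag{1}$$
is ill-posed. Chernozhukov, Newey and Santos (2023), henceforth CNS, developed uniformly valid inference under shape restrictions for this and many other conditional moment models. Their simulations of (1) show large gains from imposing monotonicity or convexity. They leave open how large the gains can be and whether a feasible procedure can capture them. In particular, they note that they do not establish adaptivity, and that the existing adaptive procedures do not cover many of their models.

Three things make this question hard. The gain depends on the unknown function, so worst case analysis does not measure it. The averages of $\theta$ that can be estimated depend on an unknown operator. Finally, as Section 2 shows, the construction that is optimal in regression can be inconsistent at functions where a shrinking interval exists.

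This paper answers the question for a scalar regressor. Let $\Theta$ be a bounded class of monotone, convex, or more generally $k$-monotone functions, and let $L\theta$ be the level or a derivative of $\theta$ at an interior point. Define
$$\omega_n(P)\equiv\operatorname{diam}\big\{L\theta:\ \theta\in\Theta,\ \|E_P[Y-\theta(X)\mid Z]\|_{L^2(P)}\le n^{-1/2}\big\}. \tag{2}$$
No valid interval can have length of smaller order than $\omega_n(P)$ at $P$, even if it knows the first stage and is designed for that $P$. Our main result is a single interval with two properties.

1. It has finite sample coverage at every distribution with bounded outcome that satisfies (1) for some $\theta\in\Theta$, including weakly and partially identified ones.
2. Its length is of order $\omega_n(P)$, uniformly over $\theta$ and over regular first stages with any polynomial degree of ill-posedness $a$. The procedure does not use $a$.

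There is no logarithmic loss, no undersmoothing condition and no slackness parameter. The second property has two qualifications. For monotone functions and an unknown first stage, we require $\omega_n(P)\le n^{-\delta}$ for an arbitrarily small $\delta>0$. At isolated values of $a$, we lose a factor $\sqrt{\log n}$. The attained rates range from arbitrarily slow powers of $n$ to $n^{-1/2}$, and local smoothness alone does not determine them.

The closest earlier result is due to Cai, Low and Xia (2013), who introduced the function by function benchmark and attained it for monotone and convex regression. Dümbgen (2003), Armstrong (2015), and Doss and VandenBerg (2026) also study adaptation under shape restrictions without endogeneity. To our knowledge, the benchmark has not been attained before in an ill-posed problem, even with a known operator. Smoothness restrictions alone do not permit adaptation (Low, 1997; Armstrong and Kolesár, 2018), and the adaptive NPIV bands of Chen, Christensen and Kankanala (2025) accordingly rely on self-similarity.

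Within the NPIV literature, Chetverikov and Wilhelm (2017) show that monotonicity improves estimation near constant functions. Breunig and Chen (2024) and Ai, Chen and Wu (2026) give adaptive tests of the restrictions themselves, and Bai et al. (2026) test finite linear systems with estimated coefficients. In other inverse problems, Kuusela and Stark (2017) and Ignatiadis and Wager (2022) construct valid intervals under convex restrictions.

Our proofs draw on several known ideas. The quantity (2) is a local version of the modulus of continuity of Donoho and Liu (1991). Polynomial bounds and Gaussian quadrature come from the Chebyshev–Markov moment problem (Karlin and Studden, 1966). Hankel matrices and Hermite interpolation are used for finite mixtures by Lindsay (1989) and Wu and Yang (2020), and superresolution from positivity goes back at least to Donoho, Johnstone, Hoch and Stern (1992). Our instruments are debiased on independent subsamples in the spirit of Newey and Robins (2018). The new step is that a moment problem at one estimable bandwidth matches the information bound at every function.

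Section 2 explains the construction for monotone functions. Section 3 contains the general results, and Section 4 discusses rates and other first stages. All proofs are in the appendix.

## 2 Application for Monotone Functions

We first describe the argument informally for a nondecreasing $\theta$ and $L\theta=\theta(x_0)$. Let $\mu=d\theta$, let $\chi$ be a smooth cutoff equal to one near zero, and set $u=(t-x_0)/h$. Integration by parts gives
$$\theta(x_0)=\int_{t<x_0}\frac1h\chi'(u)\theta(t)\,dt+\int 1\{u\le0\}\chi(u)\,\mu(dt).$$
The first term is a smooth average of $\theta$. With a suitable instrument it can be estimated with standard error of order $\sigma_h=n^{-1/2}h^{-a-1/2}$. The second term is not a smooth average. Since $\mu\ge0$, however, it lies between zero and the local increment $\int\chi\,d\mu$, which is one. In regression it is optimal to choose $h$ so that this increment is of order $\sigma_h$.

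That rule fails under enough ill-posedness. Suppose $\theta$ is constant except for a unit jump at $x_0+d$. Bandwidths larger than $2d$ give an increment of one, and smaller bandwidths give a standard error of order at least $n^{-1/2}d^{-a-1/2}$. On the other hand,
$$0\le 1\{t\le x_0\}\le (t-x_0-d)^2/d^2,$$
and the quadratic on the right vanishes at the jump. Using it with a fixed bandwidth gives an interval of length $n^{-1/2}d^{-2}$. If $a>3/2$ and $n^{-1/4}\ll d\ll n^{-1/(2a+1)}$, the second interval shrinks and the first does not.

We therefore use all polynomial bounds up to a degree $2r+1$ that depends on $a$. Equivalently, we impose the local moments $\int u^l\chi\,d\mu$ for $l\le 2r+1$. The correct bandwidth is the largest at which the Hankel matrix of these moments has an eigenvalue below $\sigma_h$. At that scale $\mu$ is close to a measure with $r$ atoms. Positivity then forces every measure with the same local moments to be close to $\mu$ as well, so further moments add little information.

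## 3 General Analysis

Fix an integer $k\ge1$ and a constant $M>0$. Let $\Theta$ be the set of functions on $[0,1]$ of the form
$$\theta(x)=\sum_{i<k}c_i\frac{x^i}{i!}+\int_{(0,1]}\frac{(x-t)_+^{k-1}}{(k-1)!}\,\mu(dt),\qquad |c_i|\le M,\quad \mu\ge0,\quad \mu((0,1])\le M,$$
where $(x-t)_+^0=1\{t\le x\}$. The case $k=1$ gives bounded nondecreasing functions, and $k=2$ gives convex Lipschitz functions. Nothing below changes if some $c_i$ are required to be nonnegative, which covers functions that are both increasing and convex. For $x_0\in(0,1)$ and an integer $0\le j<k$, the parameter of interest is
$$L\theta\equiv\theta^{(k-1-j)}(x_0),$$
with derivatives taken from the right.

**Assumption 3.1.** *(i) $\{(Y_i,X_i,Z_i)\}_{i=1}^n$ is i.i.d. with law $P$, $|Y|\le M$, and $X\in[0,1]$; (ii) the set $\Theta_0(P)$ of $\theta\in\Theta$ satisfying (1) is nonempty.*

Let $\mathbf P$ be the set of such laws. An interval $C_n$ is *honest* at level $1-\alpha$ if $P(L\theta\in C_n)\ge1-\alpha$ for all $P\in\mathbf P$ and $\theta\in\Theta_0(P)$. Its length is denoted $|C_n|$.

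We write $Tf=E_P[f(X)\mid Z]$ and let $\|\cdot\|$ be the $L^2(P)$ norm of a function of $Z$, or the operator norm of a matrix. The constants $c,C>0$ may depend on the fixed quantities in the assumptions, but not on $n$ or $P$. They can be chosen uniformly for $x_0$ in a compact subset of $(0,1)$.

### 3.1 The Benchmark

The lower bound follows from a standard two point argument.

**Theorem 3.1.** *Let $\alpha<1/2$, and let $P\in\mathbf P$ satisfy $E_P[\operatorname{Var}_P(Y\mid X,Z)\mid Z]\ge v_0>0$. If $C_n$ is honest over the laws in $\mathbf P$ that share the $(X,Z)$ marginal of $P$, then*
$$P\big(|C_n|\ge c\,\omega_n(P)\big)\ge\tfrac12-\alpha .$$
*In particular, $E_P|C_n|\ge c\,\omega_n(P)$.*

### 3.2 The Building Block

Let $e_0=1$ and $e_l(x)=\sqrt2\cos(\pi lx)$. For $f\in L^2[0,1]$ set $\|f\|_s^2=\sum_l(1+l)^{2s}\langle f,e_l\rangle^2$.

**Assumption 3.2.** *For some $a\ge0$ and $A<\infty$: (i) $A^{-1}\|f\|_{-a}\le\|Tf\|\le A\|f\|_{-a}$ for all $f\in L^2[0,1]$; (ii) $\beta\equiv a+k-1/2$ is not an even integer.*

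Part (i) is the usual link condition for a mildly ill-posed problem (Chen and Reiss, 2011). Part (ii) holds for every integer $a$, and Remark 3.2 treats the excluded values. Let $r\ge0$ be the integer with
$$2r<\beta<2r+2 .$$
Note that $2r+1\ge k-1$.

Fix an even $\chi\in C_c^\infty(-1,1)$ that equals one on $[-1/2,1/2]$ and is nonincreasing on $[0,1]$. Bandwidths belong to the grid $h_i=2^{-i}h_0$, $i\ge0$, with $h_0=\min\{x_0,1-x_0\}/4$. Let $\mu_h$ be the image of $\mu$ under $t\mapsto(t-x_0)/h$, and let $\ell(u)=(-u)_+^j/j!$. Define
$$\varphi_l=(-1)^k(u^l\chi)^{(k)}\quad(0\le l\le2r+1),\qquad \varphi_{-1}=(-1)^{k+1}(\chi\ell)^{(k)}1\{u<0\}.$$
All these functions belong to $C_c^\infty(-1,1)$. For the kernels $\psi_{h,l}(x)=h^{-k}\varphi_l((x-x_0)/h)$, integration by parts gives
$$m_l(h)\equiv\int u^l\chi\,d\mu_h=\langle\psi_{h,l},\theta\rangle\quad(l\geq 0),\qquad h^{-j}L\theta=\langle\psi_{h,-1},\theta\rangle+\int\ell\chi\,d\mu_h. \tag{3}$$

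From now on $\mu$ is the measure of a fixed $\theta\in\Theta_0(P)$. Let $\lambda(h)$ be the smallest eigenvalue of the Hankel matrix $(m_{l+l'}(h))_{0\le l,l'\le r}$, and define
$$\sigma_h=n^{-1/2}h^{-\beta},\qquad \rho(h)=\lambda(h)/\sigma_h,\qquad h^*=\max\{h_i:\rho(h_i)\le1\}.$$
The bandwidth $h^*$ exists because $\lambda(h)\le M$.

For a polynomial $p$, let $|p|$ be the Euclidean norm of its coefficients. Set
$$\Omega(h)\equiv\inf_{p^-,p^+}\ h^j\Big\{\int(p^+-p^-)\chi\,d\mu_h+\sigma_h|p^+-p^-|\Big\}, \tag{4}$$
where the infimum is over polynomials of degree at most $2r+1$ with $p^-\le\ell\le p^+$ on $[-1,1]$.

**Theorem 3.2.** *Let Assumptions 3.1 and 3.2 hold, and let $h$ be any bandwidth in the grid.*

*(i) If $\tilde\theta\in\Theta$ and $t\ge1$ satisfy $\max_l|\langle\psi_{h,l},\tilde\theta-\theta\rangle|\le t\sigma_h$, then $|L\tilde\theta-L\theta|\le Ct\,\Omega(h)$.*

*(ii) $c\,h^j\sigma_h\le\Omega(h)\le C\max\{1,\rho(h),(h^*/h)^\beta\}\,\omega_n(P)$.*

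*(iii) $\omega_n(P)\asymp\Omega(h^*)\asymp\inf_h\Omega(h)$.*

The benchmark (2) uses the entire conditional moment restriction. Theorem 3.2 shows that $2r+3$ unconditional moments at the bandwidth $h^*$ restrict $L\theta$ equally well, with constants that do not depend on $\theta$. Because the number of moments is bounded, projecting a joint confidence set for them costs only a constant factor.

### 3.3 The Confidence Interval

Let $b^K(Z)$ be a vector of $K$ transformations of the instrument. We split the sample into halves and use the first half to choose instruments. The first two steps below are carried out for a triple $(r,\kappa,N)$, where $r\ge0$ and $N\ge2$ are integers and $\kappa\in(0,1)$ is rational. The last step pools the triples, so that none has to be selected.

**The Instruments.** Divide the first half into $N+1$ equal blocks, and let $\mathbb E_s$ denote the average over block $s$. Set $J=\lceil n^\kappa\rceil$, $K=\lceil J\log n\rceil$, $b=b^K$ and $e=(e_0,\dots,e_{J-1})'$. Define
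$$\hat G=\mathbb E_1[bb'],\qquad\hat\Gamma_s=\mathbb E_s[b(Z)e(X)'],\qquad \hat R=\hat G^{-1}\hat\Gamma_1(\hat\Gamma_1'\hat G^{-1}\hat\Gamma_1)^{-1}.$$
For a kernel $\psi=\psi_{h,l}$, let $\Pi\psi$ be the vector of its first $J$ cosine coefficients and iterate
$$\gamma_1=\hat R\,\Pi\psi,\qquad\gamma_s=\gamma_{s-1}+\hat R(\Pi\psi-\hat\Gamma_s'\gamma_{s-1}),\quad 2\le s\le N. \tag{5}$$
The instrument $\hat w_{h,l}=b'\gamma_N$ is designed so that $E_P[\hat w_{h,l}(Z)f(X)]$ is close to $\langle\psi_{h,l},f\rangle$.

**The Bandwidth.** Let $\hat m_l(h)=\mathbb E_{N+1}[\hat w_{h,l}(Z)Y]$, and let $\hat\lambda(h)$ be the smallest eigenvalue of the corresponding Hankel matrix. With $\hat\sigma_h^2=\mathbb E_1[\hat w_{h,0}^2]/n$, set $\hat h=h_{\hat\imath}$, where
$$\hat\imath\in\arg\min_{0\le i\le2\log_2n}\Big\{i+\frac{\hat\lambda(h_i)_+}{\hat\sigma_{h_i}}\Big\}. \tag{6}$$
The triple contributes the instruments $\hat w_{\hat h,l}$, $-1\le l\le2r+1$. They are set to zero if any step is undefined.

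**The Interval.** Enumerate the triples in a fixed order, and list the instruments contributed by the first $\lceil\log n\rceil$ of them as $W_1,W_2,\dots$. With sums taken over the second half of the sample, define
$$\hat\Theta_n=\Big\{\tilde\theta\in\Theta:\ \Big|\sum_iW_m(Z_i)\{Y_i-\tilde\theta(X_i)\}\Big|\le5M\Big(2\log\frac{4m^2}{\alpha}\sum_iW_m^2(Z_i)\Big)^{1/2}\ \text{for all }m\Big\}.$$
The confidence interval is $\hat C_n=\{L\tilde\theta:\tilde\theta\in\hat\Theta_n\}$. Its endpoints solve linear programs in $(c_0,\dots,c_{k-1},\mu)$. It inverts a supremum norm version of the constrained moment statistic of CNS, with estimated instruments and without a sieve for $\theta$.

### 3.4 Main Results

Our last assumption ensures that the instruments can be learned. It is used only for length.

**Assumption 3.3.** *(i) $X$ has a conditional density given $Z$ that is bounded by $A$; (ii) $\|T^*Tf\|_0\ge A^{-1}\|f\|_{-2a}$ for all $f\in L^2[0,1]$; (iii) for all $K$, the eigenvalues of $E_P[b^Kb^{K\prime}]$ lie in $[A^{-1},A]$, $|b^K|^2\le AK$, and the orthogonal projection $Q_K$ onto the span of $b^K$ satisfies $\|(I-Q_K)Tf\|\le AK^{-a}\|f\|_0$.*

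Part (i) makes $T$ Hilbert–Schmidt and hence implies $a>1/2$. Part (ii) is the lower link condition imposed on $T^*T$, which is somewhat stronger than imposing it on $T$. Part (iii) asks that the basis approximate reduced forms. For example, let $Z$ be uniform on $[0,1]$ and let $X$ equal $Z+V$ reflected into $[0,1]$, with $V$ an independent Laplace variable. Then Assumptions 3.2 and 3.3 hold with $a=2$ and the cosine basis.

For $\delta>0$, let $\mathbf P_n(a,A,\delta)$ be the set of laws satisfying Assumptions 3.1–3.3 and, if $k=1$, also $\omega_n(P)\le n^{-\delta}$.

**Theorem 3.3.** *(i) For every $n$, the interval $\hat C_n$ is honest at level $1-\alpha$ over all of $\mathbf P$.*

*(ii) For every $(a,A,\delta)$,*
$$\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{P\in\mathbf P_n(a,A,\delta)}P\big(|\hat C_n|>t\,\omega_n(P)\big)=0 .$$

By Theorem 3.1, the order of the length cannot be improved at any of these laws whose outcome has nondegenerate conditional variance. The median device of Nemirovski and Yudin (1983) yields two further versions of the result. For several points we write $\omega_P(x,\epsilon)$ for the diameter in (2) with $x_0=x$ and tolerance $\epsilon$ in place of $n^{-1/2}$.

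**Corollary 3.1.** *The following procedures exist and do not depend on $(a,A,\delta)$.*

*(i) An honest interval whose expected length is at most $C\omega_n(P)$ for all $P\in\mathbf P_n(a,A,\delta)$ and all large $n$.*

*(ii) For any $n$ points in a fixed compact subset of $(0,1)$, intervals that cover simultaneously with probability at least $1-n^{-2}$ over $\mathbf P$. Under Assumptions 3.1–3.3 and for large $n$, with probability at least $1-n^{-2}$ the interval at each point $x$ has length at most $C\omega_P(x,\sqrt{\log n/n})$. If $k=1$, the length bound applies to the points with $\omega_P(x,n^{-1/2})\le n^{-\delta}$.*

**Remark 3.1.** If the law of $(X,Z)$ is known, we can use the minimum norm solutions of $T^*w=\psi_{h,l}$ as instruments, and their population norms in $\hat\sigma_h$. By Assumption 3.2(i) these norms are of order $h^{-\beta}$, so the conclusions of Lemma A.2 hold for every $h$. Theorem 3.3(ii) then holds under Assumptions 3.1 and 3.2 alone, for all $a\ge0$ and without the restriction involving $\delta$. The case $Z=X$ gives adaptation to every $k$-monotone regression function. ∎

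**Remark 3.2.** If $\beta$ is an even integer, take $r$ with $\beta=2r+2$. The sum in (A.4) then acquires a factor $\log n$, and nothing else changes. Theorem 3.3(ii) holds with $\sqrt{\log n}\,\omega_n(P)$ in place of $\omega_n(P)$. ∎

**Remark 3.3.** Theorem 3.3 extends to contrasts such as $\theta(x_1)-\theta(x_0)$. Pool the instruments for the two points, and reduce $h_0$ so that the windows around them are disjoint. The functions that establish Theorem 3.2(ii) differ from one another only inside one window. The benchmark for the contrast is therefore at least a constant times the benchmark for each term. ∎

## 4 Rates and Other First Stages

Formula (4) gives rates by substitution. Each of the following bounds is attained by $\hat C_n$ under Assumptions 3.1–3.3.

* If $\mu([x_0-h,x_0+h])\le Ch^\gamma$, constant polynomials give $\omega_n\lesssim n^{-(\gamma+j)/(2\gamma+2\beta)}$. With $\gamma=1$, the rate for the level is $n^{-1/(2a+3)}$ under monotonicity and $n^{-2/(2a+5)}$ under convexity.
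* If $\mu$ vanishes near $x_0$, then $\omega_n\lesssim n^{-1/2}$, whatever the degree of ill-posedness.
* If $k=1$, $a>3/2$, and $\theta$ has a single jump at $x_0+d$, the quadratic of Section 2 gives $\omega_n\lesssim n^{-1/2}d^{-2}$.
* If $k=2$ and $\theta$ is linear near $x_0$ except for a kink at $x_0$, take $p^-=0$ and $p^+=(u-d)^2/(4d)$ with $d=n^{-1/4}$. This gives $\omega_n\lesssim n^{-1/4}$ for the level, again whatever $a$ is.

**Remark 4.1.** Discrete instruments and severely ill-posed designs are simpler. Suppose the eigenvalues of $E_P[b^Kb^{K\prime}]$ lie in $[A^{-1},A]$ and $\|(I-Q_K)Tf\|\le n^{-1/2}$ for all $f\in\Theta-\Theta$. Use the coordinates of $b^K$ as the list $W_m$. By (A.5), all $\tilde\theta\in\hat\Theta_n$ satisfy $\|T(\tilde\theta-\theta)\|=O_P(\sqrt{K\log(2K)/n})$. By (A.1), the length is then $O_P(\sqrt{K\log(2K)}\,\omega_n(P))$. The loss is a constant for a finitely supported instrument and a power of $\log n$ when the approximation error decays exponentially. ∎

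Some condition on the first stage is needed for length, although none is needed for coverage.

**Theorem 4.1.** *Let $k=1$ and $\alpha<1/2$. There are laws of $(X,Z)$, one for each large $n$, with the following property. For every honest $C_n$, some $P\in\mathbf P$ with that marginal satisfies $\omega_n(P)\le Cn^{-1/18}$ and $E_P|C_n|\ge c$.*

Our results concern orders of magnitude, and we have not tried to make the critical values sharp. They do not cover several regressors or the nonlinear residuals allowed by CNS. We also leave open whether the logarithmic factors in Remarks 3.2 and 4.1, and the restriction involving $\delta$, are necessary.

## Appendix

Write $\omega_P(\epsilon)$ for the diameter in (2) with tolerance $\epsilon$. If $\tilde\theta$ meets the tolerance $t\epsilon$ with $t\geq1$, then $\theta+(\tilde\theta-\theta)/t\in\Theta$ meets the tolerance $\epsilon$. Hence
$$\omega_P(t\epsilon)\le t\,\omega_P(\epsilon)\quad\text{for }t\ge1. \tag{A.1}$$

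Repeated integration by parts gives $|\langle\psi_{h,l},e_m\rangle|\le C_ph^{1-k}(1+mh)^{-p}$ for every $p$. Therefore
$$\|\psi_{h,l}\|_a\le Ch^{-\beta},\qquad\|\psi_{h,l}\|_{2a}\le Ch^{-\beta-a},\qquad\|\psi_{h,0}\|_a\ge ch^{-\beta}. \tag{A.2}$$
For the last bound, note that $\|\psi_{h,0}\|_0^2\asymp h^{1-2k}$. For a small enough constant $c$, the frequencies with $1+m\le c/h$ account for at most half of this quantity.

### A.1 Local Moments

For a positive measure $\nu$, let $\lambda[\nu]$ be the minimum of $\int q^2d\nu$ over polynomials with degree at most $r$ and $|q|=1$. Thus $\lambda(h)=\lambda[\chi\mu_h]$. We have $\chi(u/2)\ge\chi(u)$ and $|q(\cdot/2)|\ge2^{-r}|q|$, so $\lambda(2h)\ge4^{-r}\lambda(h)$. Consequently
$$\rho(2h)\ge2^{\beta-2r}\rho(h). \tag{A.3}$$

**Proof of Theorem 3.2.** Let $p^\pm$ be admissible in (4). The uniform distance on $[-1,1]$ from $\ell$ to the polynomials of degree at most $2r+1$ is positive, and $|p^\pm(u)-\ell(u)|\le p^+(u)-p^-(u)$. It follows that $1+|p^+|+|p^-|\le C|p^+-p^-|$, which proves the lower bound in (ii).

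For (i), let $\tilde\mu\geq0$ be the measure of $\tilde\theta$. Then
$$\int\ell\chi\,d(\tilde\mu_h-\mu_h)\le\int p^+\chi\,d(\tilde\mu_h-\mu_h)+\int(p^+-p^-)\chi\,d\mu_h .$$
By (3), the first term on the right is at most $Ct\sigma_h|p^+|$. The symmetric lower bound holds with $p^-$, and the second identity in (3) gives (i).

We prove the upper bound in (ii) in three steps. Set $\bar h=\max\{h,h^*\}$ and $\bar\rho=\max\{1,\rho(h)\}$.

*Step 1: A measure at the noise level.* We construct $\nu$ on $[-2,2]$ such that
$$\nu\ge\chi\mu_{\bar h},\qquad c\,\sigma_{\bar h}\le\lambda[\nu]\le C\bar\rho\,\sigma_{\bar h}.$$
There are three cases.

(a) If $\bar h>h^*$, then $\bar h=h$ and $\rho(h)>1$. Take $\nu=\chi\mu_{\bar h}$.

(b) If $\bar h=h^*<h_0$, consider $\nu_s=\{(1-s)\chi(u)+s\chi(u/2)\}\mu_{\bar h}$ for $s\in[0,1]$. We have $\lambda[\nu_0]\le\sigma_{\bar h}$. Since $|q(2\,\cdot)|\ge|q|$, we also have $\lambda[\nu_1]\ge\lambda(2\bar h)>2^{-\beta}\sigma_{\bar h}$. By continuity some $\nu=\nu_s$ has $\lambda[\nu]\in[2^{-\beta}\sigma_{\bar h},\sigma_{\bar h}]$.

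(c) If $\bar h=h^*=h_0$, let $\nu$ be $\chi\mu_{\bar h}$ plus $\sigma_{\bar h}$ times Lebesgue measure on $[-1,1]$.

Let $\mathcal M(\nu)$, $D(\nu)$ and $p^\pm$ be as in Lemma A.1.

*Step 2: The functions that cannot be ruled out.* Consider cases (a) and (b), in which $\nu\le\mu_{\bar h}$. For $\nu'\in\mathcal M(\nu)$, let $\theta_{\nu'}$ have the same $c_i$ as $\theta$ and the rescaled measure $\mu_{\bar h}-\nu+\nu'$. This measure is positive and has the same mass as $\mu_{\bar h}$, so $\theta_{\nu'}\in\Theta$.

Let $\Delta=\theta_{\nu'}-\theta$. The signed measure $\nu'-\nu$ annihilates polynomials of degree less than $k$. Hence $\Delta$ vanishes outside $[x_0-3\bar h,x_0+3\bar h]$, and
$$\langle\Delta,e_m\rangle=(-1)^k\int E_m(x_0+\bar hu)\,(\nu'-\nu)(du)$$
for any $k$-fold antiderivative $E_m$ of $e_m$. For $m\ge1$, take $E_m$ to be a sinusoid with amplitude $\sqrt2(\pi m)^{-k}$. Lemma A.1(ii) gives
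$$|\langle\Delta,e_m\rangle|\le C\lambda[\nu]\,m^{-k}\min\{(m\bar h)^{2r},(m\bar h)^{2r+2}\}.$$
It also gives $|\langle\Delta,e_0\rangle|\le C\lambda[\nu]\bar h^{2r+2}$. Because $2r<\beta<2r+2$,
$$\|\Delta\|_{-a}^2\le C\lambda[\nu]^2\sum_{m\ge1}m^{-2\beta-1}\min\{(m\bar h)^{4r},(m\bar h)^{4r+4}\}\le C\lambda[\nu]^2\bar h^{2\beta}. \tag{A.4}$$
Thus $\|T\Delta\|\le C\bar\rho\,n^{-1/2}$. As $\nu'$ varies, the values $L\theta_{\nu'}$ form a set of diameter $\bar h^jD(\nu)$. By (A.1),
$$\bar h^jD(\nu)\le C\bar\rho\,\omega_n(P).$$

In case (c), first add the Lebesgue component to $\mu_{\bar h}$, then replace $\nu$ by $\nu'$, and finally divide the resulting function by $1+2\sigma_{h_0}/M$ so that it lies in $\Theta$. Since $\sigma_{h_0}\le Cn^{-1/2}$, the first and last operations change $T\theta$ by at most $Cn^{-1/2}$. The last one divides the diameter by a bounded factor. The same inequality follows.

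*Step 3: Conclusion.* By homogeneity of $\ell$, the polynomials $(\bar h/h)^jp^\pm(uh/\bar h)$ are admissible in (4). Their difference has coefficient norm at most $(\bar h/h)^j|p^+-p^-|$. Using $\chi(u\bar h/h)\le\chi(u)$, Step 1 and Lemma A.1(i), we obtain
$$\Omega(h)\le\bar h^j\Big\{\int(p^+-p^-)\,d\nu+\sigma_h|p^+-p^-|\Big\}\le C(\bar h/h)^\beta\,\bar h^jD(\nu).$$
At most one of $\bar\rho$ and $\bar h/h$ exceeds one, by (A.3). Step 2 now gives (ii).

Finally, suppose $\|T(\tilde\theta-\theta)\|\le n^{-1/2}$. Assumption 3.2(i) and (A.2) imply $|\langle\psi_{h,l},\tilde\theta-\theta\rangle|\le C\sigma_h$ for all $h$ and $l$. Part (i) then gives $\omega_n(P)\le C\inf_h\Omega(h)$. Together with (ii) at $h=h^*$, this proves (iii). ∎

**Lemma A.1.** *Let $\nu$ be a finite positive measure on $[-2,2]$ with $\lambda[\nu]>0$. Let $\mathcal M(\nu)$ be the set of positive measures on $[-3,3]$ that have the same moments as $\nu$ up to order $2r+1$. Let $D(\nu)$ be the diameter of $\{\int\ell\,d\nu':\nu'\in\mathcal M(\nu)\}$.*

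*(i) There are polynomials of degree at most $2r+1$ with $p^-\le\ell\le p^+$ on $[-3,3]$ such that*
$$\int(p^+-p^-)\,d\nu=D(\nu),\qquad\lambda[\nu]\,|p^+-p^-|\le CD(\nu).$$

*(ii) For $\nu'\in\mathcal M(\nu)$ and smooth real $f$, with suprema over $[-3,3]$,*
$$\Big|\int f\,d(\nu'-\nu)\Big|\le C\lambda[\nu]\min\{\|f^{(2r)}\|_\infty,\|f^{(2r+2)}\|_\infty\}.$$

**Proof.** By the Markov–Lukács theorem (Szegő, 1975, Theorem 1.21.1), a polynomial $p$ of degree at most $2r+1$ that is nonnegative on $[-3,3]$ equals $(3+u)q_1^2+(3-u)q_2^2$, where $q_1,q_2$ have degree at most $r$. Since $3\pm u\ge1$ on $[-2,2]$,
$$\int p\,d\nu\ge\lambda[\nu](|q_1|^2+|q_2|^2)\ge c\lambda[\nu]|p|.$$
In particular, the moment vector $y$ of $\nu$ is interior to the cone of moment vectors of positive measures on $[-3,3]$.

On this cone, let $F(y')$ be the supremum of $\int\ell\,d\nu'$ over measures with moment vector $y'$. The function $F$ is finite, concave and positively homogeneous. It therefore has a supergradient at $y$, which we identify with a polynomial $p^+$. Homogeneity implies $\int p^+d\nu=F(y)$ and $\int p^+d\nu'\ge\int\ell\,d\nu'$ for every positive $\nu'$. Taking point masses gives $p^+\ge\ell$. The same argument applied to $-\ell$ produces $p^-$. Applying the previous display to $p^+-p^-$ completes (i).

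For (ii), let $\pi_0,\dots,\pi_r$ be the monic orthogonal polynomials of $\nu$, and set $\tau_d=\int\pi_d^2d\nu$. Their zeros are simple and lie in $[-2,2]$, so $|\pi_d|\le C$. Because $\pi_{d+1}$ has the smallest norm among monic polynomials of its degree, $\tau_{d+1}\le\int u^2\pi_d^2d\nu\le4\tau_d$. For $q=\sum_{d\le r}a_d\pi_d$ it follows that
$$\int q^2d\nu=\sum_da_d^2\tau_d\ge c\,\tau_r|q|^2 .$$
Hence $\tau_r\le C\lambda[\nu]$.

Let $H$ be the polynomial of degree less than $2r$ that matches $f$ and $f'$ at the zeros of $\pi_r$, with $H=0$ if $r=0$. The Hermite remainder formula gives $|f-H|\le\|f^{(2r)}\|_\infty\pi_r^2$ on $[-3,3]$. The measures $\nu$ and $\nu'$ give the same integrals to $H$ and to $\pi_r^2$. Therefore
$$\Big|\int f\,d(\nu'-\nu)\Big|\le2\tau_r\|f^{(2r)}\|_\infty .$$
Applying this inequality to $f$ minus its Taylor polynomial of degree $2r+1$ at zero gives the other bound. ∎

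### A.2 The Instruments

Let $\mathcal V$ be the set of right continuous functions on $[0,1]$ whose supremum norm and total variation sum to at most one. Then $\Theta$ and $\Theta-\Theta$ are contained in $C\mathcal V$. Each $f\in\mathcal V$ is a signed mixture of indicators $1\{x\ge t\}$ with total weight at most one. The maximal inequality for VC classes (van der Vaart and Wellner, 1996, Theorem 2.14.1) therefore gives, for a fixed $w$ and an average $\mathbb E$ over $n'$ observations,
$$E\sup_{f\in\mathcal V}\big|(\mathbb E-E_P)[w(Z)f(X)]\big|^2\le C\|w\|^2/n'. \tag{A.5}$$

**Lemma A.2.** *Let Assumptions 3.1–3.3 hold, let $\delta\in(0,1)$, and set $\underline h_n=n^{-(1-\delta)/(2a+1)}$. There is a pair $(\kappa,N)$, depending only on $(a,\delta)$, and an event determined by block 1 whose probability tends to one uniformly in $P$, on which the following hold conditionally on block 1. For every $h\ge\underline h_n$ and every $l$,*
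$$E\|\hat w_{h,l}\|^2\le Ch^{-2\beta},\qquad E\sup_{f\in\mathcal V}\big|E_P[\hat w_{h,l}(Z)f(X)]-\langle\psi_{h,l},f\rangle\big|^2\le C\sigma_h^2,$$
*and $c\le\hat\sigma_h/\sigma_h\le C$ with probability at least $1-Cn^{-c}$.*

**Proof.** Set $\vartheta=J^{a+1/2}n^{-1/2}$, $\eta=(K\log n/n)^{1/2}$ and $\varepsilon=J^a\eta$. Choose a rational $\kappa<1/(2a+1)$ so close to $1/(2a+1)$ that $(\underline h_nJ)^{-a}\le\vartheta$. Then $\vartheta\le\varepsilon\le n^{-c}$ for large $n$. Choose $N$ so large that $\varepsilon^{N-2}\le n^{-1}$.

The instruments are invariant to invertible linear transformations of $b$, so we may assume $E_P[bb']=I$. We identify functions in the span of $b$, or in the span $V$ of $e$, with their coefficient vectors. Thus $\Pi$ is the projection onto $V$. We write $w_s=b'\gamma_s$ and $\Gamma=E_P[be']$, so that $\Gamma f=Q_KTf$ for $f\in V$ and $\Gamma'w=\Pi T^*w$.

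*Step 1: The first block.* The matrices $be'$ and $bb'$ have norms and variance parameters at most $CK$. By the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6),
$$\|\hat\Gamma_1-\Gamma\|+\|\hat G-I\|\le C\eta$$
with probability at least $1-n^{-1}$. We work on this event.

Let $\hat T=\hat G^{-1}\hat\Gamma_1$. For $f\in V$ we have $\|Tf\|\ge cJ^{-a}\|f\|_0$. Hence, for large $n$,
$$\|\hat Tf-Tf\|\le C(\eta+K^{-a})\|f\|_0\le\|Tf\|/4. \tag{A.6}$$
It follows that $\hat R$ is well defined, that it has the same range as $\hat T$, and that $\|\hat R\|\le CJ^a$. Because $\hat\Gamma_1'\hat R=I$, the matrix $S=I-\Gamma'\hat R=(\hat\Gamma_1-\Gamma)'\hat R$ satisfies $\|S\|\le C\varepsilon$.

*Step 2: The ideal instrument.* Fix $\psi=\psi_{h,l}$ and set $\Lambda=h^{-\beta}$. Assumption 3.3(ii) gives $|\langle\psi,f\rangle|\le A\|\psi\|_{2a}\|T^*Tf\|_0$ for all $f$. By the Riesz representation theorem and (A.2), there is a $g$ with
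$$T^*Tg=\psi,\qquad\|g\|_0\le C\Lambda h^{-a}.$$
Since $\langle\psi,f\rangle=\langle Tg,Tf\rangle$ for all $f$, Assumption 3.2(i) implies $\|Tg\|\asymp\|\psi\|_a$.

Let $w^\circ=\hat T\Pi g$. By (A.6) and the upper link condition,
$$\|w^\circ-Tg\|\le CJ^{-a}\|g\|_0\le C\vartheta\Lambda .$$
Define the residual $v_s=\Pi\psi-\Gamma'w_s$. Each $w_s$ lies in the range of $\hat T$, so $w_s-w^\circ=\hat Tf$ for some $f\in V$. By (A.6),
$$c\|w_s-w^\circ\|\,\|Tf\|\le\langle w_s-w^\circ,Tf\rangle=\langle Tg-w^\circ,Tf\rangle-\langle v_s,f\rangle .$$
Using $\|f\|_0\le CJ^a\|Tf\|$, we conclude that
$$\|w_s-Tg\|\le C(\vartheta\Lambda+J^a\|v_s\|_0). \tag{A.7}$$

*Step 3: The iteration.* We have $v_1=(\hat\Gamma_1-\Gamma)'w_1$. Substituting into (A.7) and using $\varepsilon\to0$ gives $\|w_1\|\le C\Lambda$ and $\|v_1\|_0\le C\eta\Lambda$. For $s\ge2$, set $\xi_s=(\hat\Gamma_s-\Gamma)'w_{s-1}$. Then (5) reads
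$$v_s=Sv_{s-1}+(I-S)\xi_s .$$
Block $s$ is independent of $w_{s-1}$. By Assumption 3.3(i), for every $f\in V$,
$$E\langle\xi_s,f\rangle^2\le Cn^{-1}E\|w_{s-1}\|^2\|f\|_0^2 .$$
Induction with (A.7) shows that $E\|v_s\|_0^2\le C\eta^2\Lambda^2$ and $E\|w_s\|^2\le C\Lambda^2$ for all $s\le N$.

Unrolling the recursion gives $v_N=\xi_N+\zeta$, where
$$\zeta=S^{N-1}v_1-S\xi_N+\sum_{s=2}^{N-1}S^{N-s}(I-S)\xi_s .$$
By the choice of $N$, for all $f\in L^2[0,1]$,
$$E\langle\xi_N,f\rangle^2\le C\sigma_h^2\|f\|_0^2,\qquad E\langle\zeta,f\rangle^2\le C\varepsilon^2\sigma_h^2\|f\|_0^2. \tag{A.8}$$
Summing over a basis of $V$ gives $E\|v_N\|_0^2\le CJ\sigma_h^2$. Then (A.7) yields
$$E\|w_N-Tg\|^2\le C\vartheta^2\Lambda^2. \tag{A.9}$$
This proves the first claim. The claim on $\hat\sigma_h$ follows from (A.9), Markov's inequality, (A.2) and $\|\hat G-I\|\le C\eta$.

*Step 4: The uniform error.* For $f\in\mathcal V$,
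$$\langle w_N,Tf\rangle-\langle\psi,f\rangle=\langle w_N-Tg,T(I-\Pi)f\rangle-\langle\xi_N,f\rangle-\langle\zeta,f\rangle .$$
We show that the supremum over $\mathcal V$ of each term has second moment at most $C\sigma_h^2$.

Functions in $\mathcal V$ satisfy $|\langle f,e_m\rangle|\le C/(1+m)$, so $\|T(I-\Pi)f\|\le CJ^{-a-1/2}$. The bound for the first term follows from (A.9), because $\vartheta\Lambda J^{-a-1/2}=\sigma_h$.

For the second term, let $Ff=\sum_{m<J}(1-m/J)\langle f,e_m\rangle e_m$ be the Fejér mean. It convolves the even periodic extension of $f$ with a probability kernel, so $Ff\in\mathcal V$. Also $\|(\Pi-F)f\|_0\le CJ^{-1/2}$. Hence
$$|\langle\xi_N,f\rangle|\le\big|(\mathbb E_N-E_P)[w_{N-1}(Z)(Ff)(X)]\big|+CJ^{-1/2}\|\xi_N\|_0,$$
and (A.5) and (A.8) give the bound.

The supremum of the third term is at most $\sup_t|\int_t^1\zeta|$. Every $[t,1]$ is a union of at most one dyadic interval from each level up to $\lceil\log_2J\rceil$ and an interval of length at most $1/J$. By (A.8), at each level the maximum of $|\int_I\zeta|^2$ has expectation at most $C\varepsilon^2\sigma_h^2\sum_I|I|=C\varepsilon^2\sigma_h^2$. The leftover interval contributes at most $J^{-1/2}\|\zeta\|_0$. The second moment of the supremum is thus at most $C(\varepsilon\log n)^2\sigma_h^2\le C\sigma_h^2$. ∎

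### A.3 The Main Results

**Proof of Theorem 3.3.** Let $\theta\in\Theta_0(P)$ and $U_i=Y_i-\theta(X_i)$. Since $\|\theta\|_\infty\le4M$, we have $|U_i|\le5M$. Condition on the first half of the sample and on the instruments $Z_i$ of the second half. The $U_i$ of the second half are then independent with mean zero. By Hoeffding's inequality, $\theta$ violates the $m$th constraint with probability at most $\alpha/(2m^2)$. Summing over $m$ proves (i).

For (ii), we may reduce $\delta$ so that $\delta<1/(2a+3)$. Take $r$ as in Section 3.2 and $(\kappa,N)$ as in Lemma A.2. This triple has a fixed position in the enumeration. For large $n$ its instruments therefore enter $\hat\Theta_n$ with bounded indices $m$. All $O_P$ statements below are uniform in $P$.

*Step 1: The oracle bandwidth is learnable.* Because $\lambda(h)\le M$, we have $h^*\ge cn^{-1/(2\beta)}$. If $k\ge2$, this gives $h^*\ge cn^{-1/(2a+3)}$. If $k=1$, then $j=0$, and Theorem 3.2(ii) gives $\sigma_{h^*}\le C\omega_n(P)\le Cn^{-\delta}$. Hence $h^*\ge cn^{-(1-2\delta)/(2a+1)}$. In both cases $h^*\ge n^c\underline h_n$ for large $n$. Writing $h^*=h_{i^*}$, the set $\mathcal I=\{i:h_i\ge\underline h_n\}$ contains every $i\le i^*+c\log n$.

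*Step 2: The errors.* Let $\bar{\mathbb E}$ denote the average over the second half. For $i\in\mathcal I$ and $h=h_i$, let $\sigma_h\epsilon_i$ be the sum over $l$ of
$$|\mathbb E_{N+1}[\hat w_{h,l}Y]-\langle\psi_{h,l},\theta\rangle|+\sup_{f\in\mathcal V}|\bar{\mathbb E}[\hat w_{h,l}f]-\langle\psi_{h,l},f\rangle|+|\bar{\mathbb E}[\hat w_{h,l}U]|+\{\bar{\mathbb E}[\hat w_{h,l}^2]/n\}^{1/2}.$$
Lemma A.2, (A.5) and the boundedness of $Y$ and $U$ give $E\epsilon_i^2\le C$ on the event of that lemma. Since $\sum_i(1+|i-i^*|)^{-2}\le C$,
$$H\equiv1+\max_{i\in\mathcal I}\frac{\epsilon_i}{1+|i-i^*|}=O_P(1).$$
Weyl's inequality gives $|\hat\lambda(h_i)-\lambda(h_i)|\le C\epsilon_i\sigma_{h_i}$. A union bound over the $O(\log n)$ elements of $\mathcal I$ shows that $\hat\sigma_{h_i}\asymp\sigma_{h_i}$ for all $i\in\mathcal I$ with probability tending to one.

*Step 3: The selected bandwidth.* At $i^*$ the criterion in (6) is at most $i^*+CH$. Hence $\hat\imath\le i^*+CH$, and $\hat\imath\in\mathcal I$ with probability tending to one. Let $d=|\hat\imath-i^*|$. The same comparison gives $\hat\lambda(\hat h)_+/\hat\sigma_{\hat h}\le d+CH$, and therefore
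$$\rho(\hat h)\le CH(1+d).$$
If $\hat\imath<i^*$, then (A.3) and the definition of $h^*$ imply $\rho(\hat h)\ge2^{(d-1)(\beta-2r)}$. Since $\beta>2r$, it follows that $d=O_P(1)$. Consequently $\rho(\hat h)$, $h^*/\hat h$ and $\epsilon_{\hat\imath}$ are all $O_P(1)$.

*Step 4: The length.* For any $\tilde\theta\in\hat\Theta_n$,
$$\bar{\mathbb E}[\hat w_{\hat h,l}(\tilde\theta-\theta)]=\bar{\mathbb E}[\hat w_{\hat h,l}U]-\bar{\mathbb E}[\hat w_{\hat h,l}(Y-\tilde\theta)].$$
The constraints defining $\hat\Theta_n$ and the inclusion $\tilde\theta-\theta\in C\mathcal V$ then imply
$$\max_l|\langle\psi_{\hat h,l},\tilde\theta-\theta\rangle|\le C\epsilon_{\hat\imath}\,\sigma_{\hat h}.$$
Theorem 3.2(i)(ii) and Step 3 give $\sup_{\tilde\theta\in\hat\Theta_n}|L\tilde\theta-L\theta|=O_P(\omega_n(P))$. ∎

**Proof of Corollary 3.1.** Let $B_n$ be the smallest odd integer above $18\log n$. For odd $B\le B_n$, split the sample into $B$ equal parts and compute $\hat C$ with $\alpha=0.1$ on each part, replacing an empty interval by $\{0\}$. Let $I_B$ be the closed interval between the median lower endpoint and the median upper endpoint.

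Each part covers $L\theta$ with probability at least $0.9$. Under the conditions on length, Theorem 3.3(ii) with $\delta/2$ in place of $\delta$ applies to each part. For large $n$, each part then covers $L\theta$ and has length at most $C\omega_P(\sqrt{B/n})$ with probability at least $0.8$. Hoeffding's inequality gives
$$P(L\theta\notin I_B)\le e^{-B/6},\qquad P\big(|I_B|>C\omega_P(\sqrt{B/n})\big)\le e^{-B/6}.$$
Part (ii) follows by taking $B=B_n$ and a union bound over the $n$ points.

For (i), choose $B_0$ with $\sum_{B\ge B_0}e^{-B/6}\le\alpha$, and intersect the $I_B$ over odd $B\in[B_0,B_n]$ and with $[-4M,4M]$. The result is honest. By (A.1), its expected length is at most
$$C\omega_n(P)\sum_{B\geq1}\sqrt B\,e^{-B/6}+Cn^{-3}.$$
Finally, Theorem 3.2(ii) and $j<\beta$ give $\omega_n(P)\ge cn^{-1/2}$. ∎

### A.4 Lower Bounds

**Proof of Theorem 3.1.** Choose $\theta_1,\theta_2$ in the set in (2) with $L\theta_1-L\theta_2\ge\omega_n(P)/2$. Let $\tilde Y=Y-E_P[Y\mid X,Z]$ and $v(Z)=E_P[\tilde Y^2\mid Z]$. For a small constant $s>0$, define
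$$\frac{dP_i}{dP}=1+s\,\frac{\tilde Y\,T(\theta_i-\theta)(Z)}{v(Z)},\qquad i=1,2 .$$
This is a probability density if $s\le v_0/(16M^2)$. It preserves the law of $(X,Z)$, and $\theta+s(\theta_i-\theta)\in\Theta_0(P_i)$.

The chi-squared divergence between the $n$-fold products of $P_i$ and $P$ is at most $e^{s^2/v_0}-1$. For small $s$ their total variation distance is therefore at most $(1-2\alpha)/4$. Honesty implies that, with $P$-probability at least $1/2-\alpha$, the interval contains both values $L\theta+s(L\theta_i-L\theta)$. These values differ by at least $s\,\omega_n(P)/2$. ∎

**Proof of Theorem 4.1.** We use the mixture method of Ingster (1993). Let $d=\lfloor n^{2/9}\rfloor$ and choose $0=t_0<t_1<\dots<t_{3d}<1$ with $t_d=x_0$. For $1\le i\le d$, let $b_i$, $b_i^+$ and $b_i^-$ be the increments $\theta(t_m)-\theta(t_{m-1})$ at $m=i$, $m=d+i$ and $m=2d+i$ respectively. Set
$$\bar\theta=\frac{\theta(1)}2+\frac1{2(3d+1)}\sum_{m=0}^{3d}\theta(t_m),\qquad\gamma=\frac1{24d}.$$

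The instrument takes two values with probability $1/3$ each, at which $T\theta$ equals $\theta(0)$ and $\bar\theta$. It takes each value $(i,\pm)$ with probability $1/(6d)$, and there
$$T\theta=\bar\theta+\gamma(b_i+2b_i^\pm).$$
Each of these expressions averages $\theta$ with nonnegative weights that sum to one, so they define a law for $(X,Z)$. Given $\theta$, let $Y\in\{-M,M\}$ have conditional mean $T\theta(Z)$ and be independent of $X$ given $Z$.

Let $\eta=c_0d^{5/4}n^{-1/2}$ for a small constant $c_0$, so that $d\eta\asymp c_0$. We consider step functions with $\theta(0)=0$. The function $\theta_\circ$ has $b_i=\eta$ and $b_i^\pm=0$. For $s\in\{+,-\}^d$, the function $\theta_s$ has $b_i^{s_i}=\eta$ and $b_i=b_i^{-s_i}=0$. In each case choose $\theta(1)\in[d\eta,2d\eta]$ so that $\bar\theta=d\eta$. For small $c_0$ these functions belong to $\Theta$ and are bounded by $M/2$. Moreover, $L\theta_\circ=d\eta$ and $L\theta_s=0$.

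Suppose $\tilde\theta\in\Theta$ and $\Delta=\tilde\theta-\theta_s$ satisfies $\|T\Delta\|\le n^{-1/2}$. Then $|\Delta(0)|+|\bar\Delta|\le Cn^{-1/2}$, and the increments of $\tilde\theta$ satisfy
$$0\le\tilde b_i\le\gamma^{-1}|T\Delta(i,-s_i)-\bar\Delta|.$$
Summing over $i$ and applying the Cauchy–Schwarz inequality gives $|L\tilde\theta|\le Cd^2n^{-1/2}$. Hence $\omega_n(P_s)\le Cn^{-1/18}$ for every $s$.

The functions $T\theta_s$ and $T\theta_\circ$ differ only at the points $(i,\pm)$, by $\pm s_i\gamma\eta$. For one observation, the inner product under $P_\circ$ of the likelihood ratios of $P_s$ and $P_{s'}$ is therefore $1+\tau\sum_is_is_i'$, with $\tau\le C\gamma^2\eta^2/d$. The chi-squared divergence between the uniform mixture of the $P_s^n$ and $P_\circ^n$ is at most
$$E\exp\Big(n\tau\sum_is_is_i'\Big)-1\le\exp(n^2\tau^2d/2)-1\le\exp(Cc_0^4)-1 .$$
For small $c_0$, an honest interval thus contains both $0$ and $d\eta$ with probability at least $1/2-\alpha$ under the mixture. The same is then true under some $P_s$, which proves the theorem. ∎
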